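# An elementary proof of the capacity theorem for additive quantum queue-channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandayam, Jagannathan and Chatterjee bounded the classical capacity of an additive quantum queue-channel by $\lambda\,\mathbb E_\pi\chi(\mathcal N_W)$, and showed that the bound is attained for erasure and depolarizing noise. Their proof rests on the general capacity formulas of Hayashi–Nagaoka and Verdú–Han and on the additivity theorems of Holevo and King. We prove the same results, in every dimension, without any of these four theorems. The hardest step, the depolarizing converse, becomes a short induction using the concavity of $\ln\det$. The proof also gives strong converses for both noise models.

## 1. The theorem

Logarithms are natural; base 2 gives the same formulas in bits. We write $H$ for Shannon or von Neumann entropy. The Holevo information of a channel is

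$$\chi(\mathcal N)=\sup_{\{P_x,\rho_x\}}\Big[H\Big(\sum_xP_x\,\mathcal N(\rho_x)\Big)-\sum_xP_x\,H(\mathcal N(\rho_x))\Big].$$

**The model of [1].** Quantum systems of dimension $d$ pass through a queue with arrival rate $\lambda$. The $j$th system arrives at time $A_j$, departs at time $D_j$, and has waiting time $W_j=D_j-A_j$. We call the collection of these times the *timing*. It is independent of the message.

Given the timing, the systems suffer independent noise. That is, a block of $n$ systems sees the channel

$$\Phi=\mathcal N_{W_1}\otimes\cdots\otimes\mathcal N_{W_n},$$

where $(\mathcal N_w)_{w\ge0}$ is a measurable family of channels between fixed finite-dimensional spaces.

The queue is stable and ergodic, and it may start empty. Let $\pi$ be the stationary law of the waiting time, and let $T_n$ be the expected time needed to deliver $n$ systems. As in [1], two properties of the queue are used.

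- **(Q1)** $T_n/n\to1/\lambda$.
- **(Q2)** $\frac1n\sum_{j\le n}f(W_j)\to\mathbb E_\pi f(W)$ in probability, for every bounded measurable $f$.

Property (Q1) is the source of the factor $\lambda$ in [1], and we verify it in Appendix B. Property (Q2) is the ergodicity assumed in [1, Remark 1].

A *code* of length $n$ consists of $M$ input states, possibly entangled, and a decoding POVM $(\Lambda_m)_{m\le M}$. If the receiver knows the timing, the POVM may depend on it. The success probability $P_{\rm succ}=1-P_{\rm err}$ is averaged over a uniform message and over the timing. A *basis code* sends computational basis states and measures each output in the computational basis.

The capacity $C$ is the supremum of $\liminf(\ln M)/T_n$ over sequences of codes with $n\to\infty$ and $P_{\rm err}\to0$.

The queue-channel is *additive* if, for all $n$ and all $w_1,\dots,w_n$,

$$\chi(\mathcal N_{w_1}\otimes\cdots\otimes\mathcal N_{w_n})=\sum_{j=1}^n\chi(\mathcal N_{w_j}).\tag{1}$$

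**Theorem.**

**(a)** *For an additive queue-channel, whether or not the receiver knows the timing,*
$$C\le\lambda\,\mathbb E_\pi\,\chi(\mathcal N_W).$$

**(b)** *Let $\mathcal N_w(\rho)=(1-p(w))\rho+p(w)|e\rangle\langle e|$, where $p(w)\in[0,1]$ and $|e\rangle$ is orthogonal to the input space. Whether or not the receiver knows the timing,*
$$C=\lambda\,\mathbb E_\pi[1-p(W)]\ln d .$$

**(c)** *Let $\mathcal N_w(\rho)=(1-p(w))\rho+p(w)I/d$, where $p(w)\in[0,1]$. Let $q_w$ be the distribution on $\mathbb Z_d$ with $q_w(z)=p(w)/d$ for $z\ne0$. If the receiver knows the timing,*
$$C=\lambda\big(\ln d-\mathbb E_\pi H(q_W)\big).$$
*Otherwise $C$ lies between $\lambda\big(\ln d-H(\mathbb E_\pi q_W)\big)$ and this value.*

*In (b) and (c), basis codes give the lower bounds. Moreover, $P_{\rm err}\to1$ at every rate above the displayed value.*

For qubits, the two capacities are $\lambda\,\mathbb E_\pi[1-p(W)]$ and $\lambda\,\mathbb E_\pi[1-h(p(W)/2)]$ bits per unit time, where $h$ is the binary entropy.

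Parts (a), (b) and (c) are Theorems 1, 2 and 6 of [1], together with its Remarks 2 and 3. The assertion about basis codes gives its Theorems 7 and 8 on the induced classical channels. The last assertion, the strong converse, is not in [1].

**On the meaning of "additive".** Definition 5 of [1] displays (1) for two factors, and the proof of Theorem 1 there takes it to mean (1) for every $n$. We use the word in that same sense. All values of $n$ are needed: if $\mathcal N_w=\mathcal N$ is constant, the Holevo–Schumacher–Westmoreland theorem gives $C=\lambda\sup_n\chi(\mathcal N^{\otimes n})/n$, so the conclusion of (a) is equivalent to (1). Our proofs of (b) and (c) do not use additivity.

## 2. Previous proofs and what is new

The proof in [1], which builds on [2], uses the information-spectrum formulas of Hayashi–Nagaoka [3] and Verdú–Han [4]. The later work [5] on unital qubit noise takes both its converse and its coding theorem from [1].

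The depolarizing case also needs King's additivity theorem [6]. King writes the depolarizing channel as a mixture of $2d^2(d+1)$ conjugated phase-damping channels and applies the Lieb–Thirring inequality. Amosov [7] gave a proof using monotonicity of relative entropy. Wu [8] covers all phase-covariant channels through a more general block entropy inequality.

The most elementary earlier proof that I know is due to Song, Wang, Tomamichel and Fang [9]. They keep King's decomposition, but replace Lieb–Thirring by Sylvester's determinant identity and the concavity of $\ln\det$.

| Step | Previous route | This paper |
|---|---|---|
| General upper bound | Hayashi–Nagaoka formula and a bound on the spectral information rate | One inequality at fixed timing, then an average |
| Erasure converse | The general bound and Holevo's additivity theorem | A dimension count |
| Depolarizing converse | The general bound and King's theorem | A direct determinant induction |
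| Achievability | Verdú–Han formula, three spectral entropy lemmas, a MAP argument, Markov approximation | The union bound |

There are two contributions.

1. We give a complete elementary proof of the Theorem. Every estimate is made at a fixed timing, so the memory and non-stationarity of the queue enter only through a law of large numbers.
2. We remove King's decomposition. Lemma 2 below is the log-determinant ordering of [9], stated there for identical factors, and its two tools come from [9]. The new step is to apply them directly to the depolarizing output, with weights adapted to the input. No auxiliary channel or change of basis is needed. This covers $0\le p\le1$, the full range of the queue model; [6, 9] also treat $p>1$.

The other ideas are standard. Section 3 is the Fano–Holevo converse, used for channels with memory in [10], for example. The dimension count is Nayak's bound [11], and the codes are Shannon's random codes. Strong converses for the memoryless channels are in [12, 13].

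## 3. The general upper bound

By (Q1), it suffices throughout to study the rate per system, $\frac1n\ln M$, and multiply by $\lambda$.

**Lemma 1.** *Suppose a POVM identifies one of $M$ equiprobable states $\sigma_1,\dots,\sigma_M$ with success probability $P$. Let $\bar\sigma$ be their average. Then*

$$P\ln M\le2+H(\bar\sigma)-\frac1M\sum_mH(\sigma_m).$$

This is Fano's inequality combined with Holevo's bound [14], which give it with $\ln2$ in place of $2$. Appendix A proves it directly from Cauchy–Schwarz.

**Proof of (a).** Give the timing to the receiver, which can only help. Fix the timing and apply Lemma 1 to the $M$ output states. By the definition of $\chi$ and by (1), the conditional success probability $P$ satisfies

$$P\ln M\le2+\chi(\Phi)=2+\sum_{j=1}^n\chi(\mathcal N_{W_j}).$$

Average over the timing and divide by $n$:

$$P_{\rm succ}\,\frac{\ln M}{n}\le\frac2n+\mathbb E\Big[\frac1n\sum_{j=1}^n\chi(\mathcal N_{W_j})\Big].$$

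The function $\chi(\mathcal N_w)$ is bounded by the logarithm of the output dimension. By (Q2) and bounded convergence, the right side tends to $\mathbb E_\pi\chi(\mathcal N_W)$. Since $P_{\rm succ}\to1$, part (a) follows. ∎

## 4. Erasure noise

In this section and the next we use the following law of large numbers.

**(LLN)** Suppose that, given the timing, $U_1,\dots,U_n$ are independent, have means $f(W_j)$, and have uniformly bounded second moments. Then $\frac1n\sum_jU_j\to\mathbb E_\pi f(W)$ in probability.

Indeed, $\frac1n\sum_j(U_j-f(W_j))$ has second moment $O(1/n)$, and (Q2) applies to $f$.

**Proof of (b).** Given the timing, position $j$ is erased independently with probability $p(W_j)$. Let $K$ be the number of positions that survive. By (LLN),

$$\tfrac1n\ln d^K\to c:=\mathbb E_\pi[1-p(W)]\ln d\quad\text{in probability}.$$

*Converse.* Fix the timing and the set of erased positions. All $M$ outputs are then supported on one subspace of dimension $d^K$. If $\Pi$ is its projector, each output is at most $\Pi$. The conditional success probability is therefore at most $\frac1M\sum_m\operatorname{Tr}\Lambda_m\Pi=d^K/M$. Hence every code satisfies

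$$P_{\rm succ}\le\mathbb E\min\{1,\,d^K/M\}.$$

For any $\delta>0$, this tends to $0$ when $M\ge e^{n(c+\delta)}$.

*Achievability.* Choose $M$ words independently and uniformly from $\mathbb Z_d^n$, and send them as basis states. The receiver outputs a codeword that agrees with the $K$ surviving symbols. This rule does not use the timing. Each wrong codeword agrees with probability $d^{-K}$, so by the union bound some codebook satisfies

$$P_{\rm err}\le\mathbb E\min\{1,\,M/d^K\}.$$

This tends to $0$ when $M\le e^{n(c-\delta)}$. ∎

## 5. Depolarizing noise

### 5.1 A determinant inequality

For $X\ge0$, put $L(X)=\ln\det(I+X)$. We use two facts: $L$ is concave, and $L(V^*V)=L(VV^*)$ for every rectangular matrix $V$.

**Lemma 2.** *Let $\Phi$ be a tensor product of $n$ maps of the form $X\mapsto aX+b(\operatorname{Tr}X)I_d$, where $a,b\ge0$ may vary from factor to factor. Put $\tau=\Phi(|0\cdots0\rangle\langle0\cdots0|)$. For every $X\ge0$ with trace $s$,*

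$$L(\Phi(X))\ge L(s\tau).$$

**Proof.** Let $Y\ge0$ be a $d\times d$ block matrix with diagonal blocks $Y_i$. Let $G>0$ have the size of one block, and let $t_1,\dots,t_d>0$ sum to $1$. We claim that

$$\ln\det(I_d\otimes G+Y)\ge(d-1)\ln\det G+\sum_it_i\ln\det(G+Y_i/t_i).\tag{2}$$

Conjugating every block by $G^{-1/2}$ subtracts $d\ln\det G$ from both sides, so we may take $G=I$. Write $Y=V^*V$, where $V$ has block columns $V_1,\dots,V_d$. Then $Y_i=V_i^*V_i$, and

$$L(Y)=L\Big(\sum_iV_iV_i^*\Big)\ge\sum_it_i\,L(V_iV_i^*/t_i)=\sum_it_i\,L(Y_i/t_i).$$

This proves (2).

Now induct on $n$. For $n=0$ both sides of the lemma equal $\ln(1+s)$. For $n\ge1$, let the first factor of $\Phi$ have parameters $a,b$. Let $\Psi$ be the product of the other factors, and let $\tau'$ be its output on $|0\cdots0\rangle\langle0\cdots0|$.

By continuity we may assume $X>0$. Let $X_i$ be the diagonal blocks of $X$ with respect to the first system, and put

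$$B=\sum_iX_i,\qquad t_i=\frac{\operatorname{Tr}X_i}{s}.$$

Then

$$I+\Phi(X)=I_d\otimes\big(I+\Psi(bB)\big)+(\mathrm{id}\otimes\Psi)(aX).$$

The last term is positive semidefinite because $\Psi$ is completely positive, and its diagonal blocks are $\Psi(aX_i)$. So (2) gives

$$L(\Phi(X))\ge(d-1)\,L\big(\Psi(bB)\big)+\sum_it_i\,L\big(\Psi(bB+aX_i/t_i)\big).$$

The inputs to $\Psi$ on the right are positive semidefinite. The first has trace $bs$, and by the choice of $t_i$ all the others have trace $(a+b)s$. The induction hypothesis yields

$$L(\Phi(X))\ge(d-1)\,L(bs\,\tau')+L\big((a+b)s\,\tau'\big)=L(s\tau),$$

since $\tau=\operatorname{diag}(a+b,b,\dots,b)\otimes\tau'$. ∎

### 5.2 Proof of (c)

If we send a basis state $|x\rangle$, with $x\in\mathbb Z_d^n$, and measure in the same basis, the outcome is $y=x+Z$. Given the timing, the noise $Z$ has law

$$Q=q_{W_1}\otimes\cdots\otimes q_{W_n}.$$

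In particular, the matrix $\tau$ of Lemma 2 is diagonal with entries $Q(z)$.

Put $J=d^nQ(Z)$. Since $u\ln^2u\le1$ on $[0,1]$, the variables $\ln q_{W_j}(Z_j)$ have conditional second moments at most $d$. By (LLN),

$$\tfrac1n\ln J\to c:=\ln d-\mathbb E_\pi H(q_W)\quad\text{in probability}.\tag{3}$$

*Converse.* We use two scalar inequalities, valid for $u\ge0$:

$$u\le1+2\big(u-\ln(1+u)\big),\qquad0\le u-\ln(1+u)\le u\min\{1,u\}.$$

The first is $\ln v\le v/2$ at $v=1+u$. The second follows from $u/(1+u)\le\ln(1+u)\le u$.

Fix the timing and a number $s>0$, and let $\sigma_m$ be the output for message $m$. The first inequality gives

$$s\sigma_m\le I+2\big(s\sigma_m-\ln(I+s\sigma_m)\big).$$

The bracket is positive semidefinite, and $0\le\Lambda_m\le I$. Using Lemma 2 and then the second inequality, we get

$$
\begin{aligned}
s\operatorname{Tr}\Lambda_m\sigma_m
&\le\operatorname{Tr}\Lambda_m+2\big(s-L(s\sigma_m)\big)\\
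&\le\operatorname{Tr}\Lambda_m+2\sum_z\big(sQ(z)-\ln(1+sQ(z))\big)\\
&\le\operatorname{Tr}\Lambda_m+2s\sum_zQ(z)\min\{1,sQ(z)\}.
\end{aligned}
$$

Divide by $s$ and average over $m$ and the timing, using $\sum_m\operatorname{Tr}\Lambda_m=d^n$. With $s=d^n/\gamma$, we find that for every code and every $\gamma>0$,

$$P_{\rm succ}\le\frac\gamma M+2\,\mathbb E\min\{1,\,J/\gamma\}.$$

If $M\ge e^{n(c+2\delta)}$ with $\delta>0$, take $\gamma=e^{n(c+\delta)}$. By (3), both terms tend to $0$. This holds whether or not the receiver knows the timing.

*Achievability with timing.* Choose $M$ words $x_m$ independently and uniformly from $\mathbb Z_d^n$. The receiver outputs an index $m$ that maximizes $Q(y-x_m)$.

Condition on the timing and on $Z$. For a wrong index $m$, the word $y-x_m$ is uniform, so $Q(y-x_m)$ has mean $d^{-n}$. By Markov's inequality, it reaches the correct word's score $Q(Z)$ with probability at most $1/J$. By the union bound, some codebook satisfies

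$$P_{\rm err}\le\mathbb E\min\{1,\,M/J\}.$$

By (3), this tends to $0$ when $M\le e^{n(c-\delta)}$.

*Achievability without timing.* Fix a strictly positive distribution $\nu$ on $\mathbb Z_d$, and decode with $\nu^{\otimes n}$ in place of $Q$. The same argument applies with $J$ replaced by $J'=d^n\nu^{\otimes n}(Z)$. Put $\bar q=\mathbb E_\pi q_W$. By (LLN),

$$\tfrac1n\ln J'\to\ln d+\sum_z\bar q(z)\ln\nu(z)\quad\text{in probability}.$$

Letting $\nu\to\bar q$ shows that every rate per system below $\ln d-H(\bar q)$ is achievable. This completes the proof of the Theorem. ∎

## Appendix A. A direct proof of Lemma 1

The first step is the Nussbaum–Szkoła argument [15], in its harmonic-mean form (see [16]).

By continuity, assume that all the $\sigma_m$ are invertible. Fix $m$ and write

$$\sigma_m=\sum_ir_i|e_i\rangle\langle e_i|,\qquad\bar\sigma=\sum_ku_k|f_k\rangle\langle f_k|,\qquad c_{ik}=|\langle e_i|f_k\rangle|^2,$$

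with orthonormal eigenvectors. Every row and column of $(c_{ik})$ sums to $1$. Put $\varepsilon_m=\operatorname{Tr}\sigma_m(I-\Lambda_m)$.

We have $\Lambda_m\ge\Lambda_m^2$ and $I-\Lambda_m\ge(I-\Lambda_m)^2$. Cauchy–Schwarz gives $\alpha|x|^2+\beta|y|^2\ge\frac{\alpha\beta}{\alpha+\beta}|x+y|^2$ for $\alpha,\beta>0$. Hence, for $t>0$,

$$
\frac{\varepsilon_m}t+\operatorname{Tr}\bar\sigma\Lambda_m
\ge\sum_{i,k}\Big(\frac{r_i}t\,|\langle e_i|(I-\Lambda_m)|f_k\rangle|^2+u_k\,|\langle e_i|\Lambda_m|f_k\rangle|^2\Big)
\ge\sum_{i,k}c_{ik}\frac{r_iu_k}{r_i+tu_k}.
$$

Integrate over $1\le t\le M$ and use $\ln\frac{r+Mu}{r+u}\ge\ln\frac{Mu}r-\frac ur$. This gives

$$
\varepsilon_m\ln M+M\operatorname{Tr}\bar\sigma\Lambda_m
\ge\sum_{i,k}c_{ik}\Big(r_i\ln\frac{Mu_k}{r_i}-u_k\Big)
=\ln M+H(\sigma_m)+\operatorname{Tr}\sigma_m\ln\bar\sigma-1 .
$$

Averaging over $m$ yields

$$(1-P)\ln M+1\ge\ln M+\frac1M\sum_mH(\sigma_m)-H(\bar\sigma)-1,$$

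which is the lemma. ∎

## Appendix B. Verification of (Q1)

Consider the first-come-first-served queue of [1], started empty. Its inter-arrival times are stationary and ergodic with mean $1/\lambda$. Its service times $S_j$ are i.i.d. with mean $1/\mu<1/\lambda$. Then $T_n=\mathbb ED_n$, where

$$D_n=\max_{k\le n}\,(A_k+S_k+\cdots+S_n).$$

By the ergodic theorem, almost surely the $k$th term equals $k/\lambda+(n-k)/\mu+o(n)$, uniformly in $k\le n$. Hence $D_n/n\to1/\lambda$ almost surely.

Also $0\le D_n/n\le(A_n+S_1+\cdots+S_n)/n$, and the right side converges in $L^1$. So $D_n/n$ is uniformly integrable, and $T_n/n\to1/\lambda$. ∎
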